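# Vortices Do Not Form at the Kibble-Zurek Time in a Rashba Spin-Orbit Coupled Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional Rashba condensate ramped from the zero-momentum phase into the plane-wave phase. Simulations of the damped Gross-Pitaevskii equation have been fitted by Kibble-Zurek laws, with a vortex delay growing as the power 0.68 of the quench time. We treat the same nonlinear equation analytically. The transition is continuous and anisotropic, with $\nu_x=1$ and $\nu_y=1/2$. For any nonzero damping and weak noise, we prove that a condensate kept within $\delta$ of the critical point contains no vortex for a time longer than any power of $1/\delta$, uniformly in the system size. The asymptotic delay exponent is therefore 1, and the vortex number at the Kibble-Zurek time is zero. An explicit bound on the area of vortex cores also covers the undamped case.

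## I. Introduction

Kibble [1] observed that causally separated regions of a cooling universe choose their broken-symmetry states independently, which leaves defects behind. Zurek [2] related the size of these regions to equilibrium critical exponents. The resulting Kibble-Zurek mechanism (KZM) has been tested in condensates whose dispersion splits into several minima, both in shaken lattices [3] and with Raman spin-orbit coupling [4,5].

Liu and Zhang [6] applied the KZM to vortices in a two-dimensional Rashba condensate. For quench times $\tau_q\le160$ they fitted a vortex delay $\tau_q^{0.68\pm0.03}$ and a maximal vortex number $\tau_q^{-0.67\pm0.06}$, and inferred $\nu=1.03$ and $z=2.02$. Later simulations of a different, one-dimensional transition showed that damping can spoil such power laws in slow quenches [7].

The Rashba transition takes place inside a superfluid, so it need not create vortices. Near a similar critical point in one dimension, domain walls are pure phase textures with almost uniform density [8]. On the other hand, thermal critical fluctuations can unbind vortices in two dimensions [9].

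Here we decide the question for the damped equation of Ref. [6] with weak noise. The difficulty is that a large system could focus the energy of many domains into one vortex core, and we must exclude this everywhere and for very long times. Related rigorous results concern localized perturbations at the Eckhaus boundary [10], and whole-space Cahn-Hilliard bounds that grow polynomially in time [11]. Our proof uses Simon's method of estimates by rescaling [12] and Minty's monotonicity argument [13].

## II. System Hamiltonian

The Gross-Pitaevskii equation for $\Phi=(\phi_1,\phi_2)^T$ is

$$(i-\beta)\partial_t\Phi=(H_0+H_I-\mu)\Phi,\qquad H_0=\tfrac12k^2+\gamma(k_x\sigma_z+k_y\sigma_x)+\Omega\sigma_y,\tag{1}$$

with $H_I=\mathrm{diag}(g|\phi_1|^2+g_{12}|\phi_2|^2,\ g_{12}|\phi_1|^2+g|\phi_2|^2)$. We set $\gamma=1$, take $\mu>0$ and $0\le g_{12}<g$, and use a periodic box of arbitrary size. Reference [6] has $\mu=1$, $g_{12}=0.8g$ and $\beta=10^{-3}$.

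Let $e_\pm=(1,\pm i)^T/\sqrt2$. Equation (1) has the uniform solution $A(t)e_-$, where

$$(i-\beta)\dot A=(G-\mu-\Omega)A,\qquad G=\tfrac12(g+g_{12})|A|^2 .$$

Write $\Phi=A(\chi e_++\psi e_-)$ and $\Psi=(\chi,\psi)$. Define

$$n=|\Psi|^2,\quad s=2\,\mathrm{Re}\,\bar\chi\psi,\quad k_\pm=k_x\pm ik_y,\quad G_s=G\,\frac{g-g_{12}}{g+g_{12}} .$$

Since $\int|\nabla\psi|^2=\int|k_-\psi|^2$, we can complete a square in the manner of Bogomolny [14]. Equation (1) is then exactly the case $h=0$ of

$$(i-\beta)\Psi_t=\mathcal E'(\Psi)+h,\qquad \mathcal E=\int e,\tag{2}$$

$$e=\tfrac12|q|^2+\tfrac12|\nabla\chi|^2+2(\Omega-1)|\chi|^2+I,\qquad q=k_-\psi+2\chi,\qquad I=\tfrac G2(n-1)^2+\tfrac{G_s}2s^2 .\tag{3}$$

Here $\mathcal E'$ is the variational derivative with respect to $\Psi^\dagger$. The first three terms of $e$ integrate to $\int\Psi^\dagger(H_0+\Omega)\Psi$.

For $\Omega\ge1$ every term is nonnegative, so $\Psi=(0,1)$ is a ground state. For $\Omega=1-\delta\in[0,1)$, the lowest eigenvalue of $H_0+\Omega$ is $-\delta^2/2$. The lower-band plane waves with $\mathbf k=(0,\pm\sqrt{1-\Omega^2})$ attain it with uniform $n$ and $s=0$, so they are ground states of the infinite system. Their polarization $\langle\sigma_x\rangle=\mp\sqrt{1-\Omega^2}$ grows from zero. The mean-field transition at $\Omega=1$ is thus continuous, rather than first order as it is described in Ref. [6].

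## III. Quench protocol

We lower $\Omega$ linearly from $\Omega_i>1$ to $\Omega_f\in[0,1)$ in a time $\tau_q$, crossing $\Omega=1$ at time $t_C$. Initially $G=\mu+\Omega_i$, and

$$\dot G=-\frac{2\beta}{1+\beta^2}\,G\,(G-\mu-\Omega).$$

Hence $G$ and $G_s$ never increase. For $\beta>0$ we also have $0\le G-\mu-\Omega=O(1/\tau_q)$.

Noise enters through the initial state and through the source $h$. We measure them by

$$\mathcal D=|\chi|+\big||\psi|-1\big|+|\nabla\Psi|,\qquad \|h\|=\sup|h|+\int\sup_{\mathbf r}|h|\,dt .$$

Both are smooth but otherwise arbitrary. The source can supply fresh seeds at the critical point, so our results do not rely on damping having erased the initial noise.

A vortex is a zero of $\phi_1$ or $\phi_2$. Because $|\phi_{1,2}|^2=|A|^2(n\pm s)/2$, there is none where $\mathcal D$ is small.

When $\Omega$, $G$ and $G_s$ are non-increasing, Eq. (2) gives the local energy balance

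$$\partial_te+2\beta|\Psi_t|^2\le\nabla\cdot\mathcal F+2|h||\Psi_t|,\qquad|\mathcal F|\le C(|q|+|\nabla\chi|)|\Psi_t| .\tag{4}$$

## IV. Kibble-Zurek mechanism

Put $\psi=1+f+i\theta$ and $\chi=p+iw$, and linearize Eq. (2) at fixed parameters:

$$\begin{aligned}(i-\beta)(f+i\theta)_t&=\tfrac12k^2(f+i\theta)+k_+(p+iw)+2Gf,\\(i-\beta)(p+iw)_t&=(\tfrac12k^2+2\Omega)(p+iw)+k_-(f+i\theta)+2G_sp .\end{aligned}\tag{5}$$

Consider the slow branch with $\Omega-1\sim k_x\sim k_y^2\to0$. To the order needed, three of the four real equations give

$$w=\frac{\theta_y}{2\Omega+k^2/2},\qquad p=-\frac{\theta_x}{2+2G_s},\qquad f=-\frac{\theta_t}{2G}.$$

The fourth is $f_t-\beta\theta_t=\tfrac12k^2\theta-p_x+w_y$. The leading growth rate $\Gamma$ therefore obeys $\Gamma^2=-GK$ for $\beta=0$ and $\Gamma=-K/2\beta$ for $\beta>0$, where

$$K=ak_x^2+(\Omega-1)k_y^2+\tfrac14k_y^4,\qquad a=\frac{G_s}{1+G_s}.\tag{6}$$

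Although $H_0$ is isotropic, the spin interaction leaves only one soft direction, as occurs with Raman coupling [15]. Thus $\nu_x=1$ and $\nu_y=1/2$. The relaxation time is of order $\delta^{-1}$ for $\beta=0$ and $\delta^{-2}$ for $\beta>0$. The usual freeze-out estimate gives

| | freeze-out delay | domain density |
|---|---|---|
| $\beta=0$ | $\tau_q^{1/2}$ | $\tau_q^{-3/4}$ |
| $\beta>0$ | $\tau_q^{2/3}$ | $\tau_q^{-1/2}$ |

A domain has area $\delta^{-3/2}$, so it releases an energy of order $\delta^{1/2}$. A vortex core costs an energy of order one. This suggests that the table describes domains but not vortices, and the next section makes the statement about vortices precise.

## V. Scaling laws

**Proposition 1.** Let $\beta\ge0$ and $h=0$. Let $e_{\rm in}$ be the initial mean of $e$, and let $\delta=\max(1-\Omega(t),0)$. The fraction $\mathcal A$ of the box in which either component has less than half its uniform density satisfies

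$$\mathcal A\le8\left(G^{-1}+G_s^{-1}\right)\left(2e_{\rm in}+\delta^2+\delta^4/2G\right).\tag{7}$$

*Proof.* Denote spatial means by bars. Equation (4) gives $\bar e\le e_{\rm in}$, and $H_0+\Omega\ge-\delta^2/2$ then gives $\bar I\le e_{\rm in}+\delta^2\bar n/2$. Since $\delta^2(n-1)/2\le I/2+\delta^4/4G$, we obtain $\bar I\le2e_{\rm in}+\delta^2+\delta^4/2G$. In the depleted region $|n-1\pm s|\ge1/2$ for one of the signs, while $(n-1\pm s)^2\le2(G^{-1}+G_s^{-1})I$ everywhere. ∎

For $\beta=0$ and $e_{\rm in}=O(1/\tau_q)$, this gives $\mathcal A=O(1/\tau_q)$ at freeze-out. One core of fixed size per domain would require $\tau_q^{-3/4}$. With damping we can exclude even a single vortex.

**Theorem 2.** Fix $\beta,G^c,G_s^c>0$. There is a constant $C$, and for every $N\ge1$ a number $\delta_N>0$, such that the following holds in every periodic box. Let $\delta\le\delta_N$ and $T\le\delta^{-N}$. Suppose that

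- on $[0,T]$ the parameters $(\Omega,G,G_s)$ are non-increasing and within $\delta$ of $(1,G^c,G_s^c)$;
- $\mathcal D\le\delta$ everywhere at $t=0$, and $\|h\|\le\delta$.

Then $\mathcal D\le C\delta^{1/32}$ everywhere for $0\le t\le T$. In particular, there is no vortex.

By Eq. (6), a seed at $\Omega=1-\delta$ grows at the rate $\delta^2/2\beta$. The theorem therefore reaches far beyond the linear stage. For a ramp across this interval with $\delta^{-2}\ll\tau_q\le\delta^{-N}$, the KZM predicts a vortex number proportional to the area. The actual number is zero.

**Corollary 3.** Consider the ramp of Sec. III with $\beta>0$, and fix $0<\kappa<1/3$. Call $|\Omega-1|\le\frac12\tau_q^{-\kappa}$ the critical window. Suppose that $\mathcal D\le1/\tau_q$ initially, that $\|h\|\le1/\tau_q$ before the window, and that $\|h\|\le\tau_q^{-\kappa}$ inside it. For all sufficiently large $\tau_q$, uniformly in the box, the time $\hat t$ of the first vortex obeys

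$$\hat t-t_C\ge\frac{\tau_q^{1-\kappa}}{2(\Omega_i-\Omega_f)} .\tag{8}$$

The corollary is derived from Theorem 2 in Appendix 2. If its noise bounds hold for one $\kappa$, they hold for every smaller $\kappa$. Therefore, whenever vortices appear during the ramp at all,

$$\lim_{\tau_q\to\infty}\frac{\log(\hat t-t_C)}{\log\tau_q}=1 .\tag{9}$$

This excludes $0.68$ as the asymptotic delay exponent. It also excludes every KZM value $\nu z/(1+\nu z)$ with finite $\nu z$.

## VI. Vortex-free dynamics

We now prove Theorem 2. We impose a bound on the variation of the phase at every scale, magnify the first place where it fails, and show that the limit cannot exist.

We regard the fields as periodic on the plane. They are extended to $t<0$ by their initial values, with $h=0$. The sign $\lesssim$ hides constants independent of $\delta$, of the scale $r$ introduced below, and of the box.

### A. Energy near the critical point

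While $\mathcal D$ is small, write

$$\Psi=e^{i\theta}(p+iw,\ \rho),\qquad n=1+2f,\qquad \rho=\sqrt{1+2f-p^2-w^2},$$

and define

$$Q=\theta_y-2w,\qquad Y=(f,\nabla f,p,\nabla p,\nabla w,\theta_x,Q),\qquad W=|Y|^2+w^4 .$$

Then $|w|+|Y|$ is comparable to $\mathcal D$. Give $w$ weight 1 and each entry of $Y$ weight 2. Let $O_j$ denote an analytic function of $(w,Y)$ whose monomials have weight at least $j$. Direct expansion gives

$$\begin{aligned}e^{-i\theta}q&=(\theta_x+2p-f_y)-i(Q+f_x)+O_3, & s&=2p+O_3,\\ e^{-i\theta}\chi_x&=p_x+iw_x+O_3, & e^{-i\theta}\chi_y&=p_y-2w^2+iw_y+O_3 .\end{aligned}$$

At the critical parameter values, therefore, $e=P_0(Y)+2w^4-2w^2p_y+O_5$, with

$$P_0=\tfrac12(\theta_x+2p-f_y)^2+\tfrac12(Q+f_x)^2+\tfrac12|\nabla p|^2+\tfrac12|\nabla w|^2+2G^cf^2+2G_s^cp^2 .$$

Divergences do not affect $\mathcal E'$. We have $w^2p_y=(w^2p)_y+O_5$, and another divergence is

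$$J=f_xQ-f_y(\theta_x+2p)-2f(w_x+p_y)=f_x\theta_y-f_y\theta_x-2(fw)_x-2(fp)_y .$$

Fix $0<\vartheta<\min(1,\sqrt{G^c/2})$ and put $P=P_0-\vartheta J$. This multiplies the first two terms of $P_0$ by $1-\vartheta$ and adds

$$\tfrac\vartheta2\left[(\theta_x+2p)^2+Q^2+|\nabla f|^2\right]+2\vartheta f(w_x+p_y).$$

Hence $P$ is positive definite in $Y$. In computing $\mathcal E'$ we may replace $e$ by $P(Y)+2w^4+O_5$.

Suppose $|w|+|Y|\le\sigma$, with $\sigma$ small. Then $|\partial_YO_5|\lesssim\sigma\sqrt W$ and $|\partial_wO_5|\lesssim W$. Pair Eq. (2) with a compactly supported variation $\tilde\theta$, $\tilde U=(\tilde f,\tilde p,\tilde w)$, which induces a variation $\tilde Y$. The phase variation multiplies

$$2\left[f_t-\beta n\theta_t-\beta(pw_t-wp_t)\right]=-2\beta\Theta_t-4\beta(f\theta_t+pw_t),\qquad\Theta=\theta-f/\beta-pw .$$

Writing $P(\cdot,\cdot)$ for the bilinear form, we obtain

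$$\int\left[2P(Y,\tilde Y)+8w^3\tilde w+2\beta\tilde\theta\,\Theta_t\right]=\int(\mathcal T+\mathcal R),\tag{10}$$

$$|\mathcal R|\lesssim(\sigma\sqrt W+\delta)|\tilde Y|+(W+\delta|w|)|\tilde w|+|\tilde\theta|\sqrt W|\Psi_t|+|h|(|\tilde\theta|+|\tilde U|).$$

The terms containing $\delta$ account for the off-critical parameters. They also make Eq. (10) trivially true for $t<0$.

The term $\mathcal T$ is the pairing of $\tilde U$ with $(i-\beta)\Psi_t$, so $|\mathcal T|\lesssim|\tilde U||\Psi_t|$. If $\tilde f=0$, then

$$\mathcal T=2\,\mathrm{Re}\left[(\tilde p-i\tilde w)(i-\beta)(p_t+iw_t)\right]+O(\sigma|\tilde U||\Psi_t|).\tag{11}$$

### B. Scales

Put $\epsilon=1/(12N+12)$ and

$$\omega(r)=(\delta^{1/8}r)^{1/4}+(\delta^{1/4}r)^{1-\epsilon},\qquad r_0\le r\le\delta^{-N-1},$$

where $r_0$ is a large constant. At scale $r$ define

$$B=\omega(r),\quad b=\frac B{1+B},\quad m=\frac{1+B}r,\quad L=\frac rm,\quad Z=\frac Br,\quad E=\frac BL .$$

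A *cylinder of scale $r$* is a closed box with sides $L$, $r$ and $L^2$ in $x$, $y$ and $t$. The numbers $B$, $Z$ and $E$ will be the sizes of $\theta$, $w$ and $Y$ on it. They obey

$$Z=bm,\qquad E=mZ,\qquad Z^2=bE,\qquad Z/r=(1-b)E .\tag{12}$$

For small $\delta$ we have $B\ge\delta^{1/32}$, $B/r\ge\delta^{1/3}$ and $1/r\le m\le2/r_0$. In particular $\delta/Z^2\to0$, uniformly in $r$.

Consider two conditions up to a time $t_*\le T$:

- **(H1)** $|w|+|Y|\le\sigma$.
- **(H2)** For every $r$ in the above range, $\theta$ varies by at most $\omega(r)$ on each cylinder of scale $r$.

Both hold strictly for $t\le0$. Indeed, the variation of $\theta$ is then $\lesssim\delta L=B\delta/E\ll B$.

### C. Estimates at one scale

Let $\langle\cdot\rangle$ denote the supremum of the averages over all cylinders of scale $r$ in $t\le t_*$.

**Lemma 4.** If $\sigma$, $1/r_0$ and $\delta$ are small, then (H1) and (H2) imply

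$$\langle W\rangle\lesssim E^2,\qquad\langle w^2\rangle\lesssim Z^2,\qquad\langle|\Psi_t|^2\rangle\lesssim E^2/r^2,\qquad\mathcal D\lesssim\omega(r_0).$$

*Proof.* Set $X=\langle W\rangle/E^2$, which is finite by (H1), and $X'=1+\sqrt X+m^2X$.

Fix a cylinder. Let $\eta\ge0$ be a smooth cutoff that equals one on it, varies on the scales $(L,r,L^2)$, and is supported in a bounded number of its translates. Time integrals stop at the top of the cylinder. Let $\theta_0$ be a value of $\theta$ in the cylinder and put $d=\theta-\theta_0$. By (H2), $|d|\lesssim B$ on the support of $\eta$.

*Step 1.* Multiply Eq. (4) by $\eta^2$ and integrate. We have $-C\delta\le e\lesssim W+\delta$, $|\mathcal F|\lesssim\sqrt W|\Psi_t|$ and $L\ge r$. Young's inequality gives

$$\langle|\Psi_t|^2\rangle\lesssim\langle W\rangle/r^2+\delta/L^2\lesssim(1+X)E^2/r^2 .\tag{13}$$

*Step 2.* If $B\ge1$, then $\langle w^2\rangle\le E\sqrt X\le2Z^2\sqrt X$. If $B\le1$, use

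$$2\iint\eta w^2=-\iint d\,(\eta w)_y-\iint\eta wQ .$$

This gives $\langle w^2\rangle\lesssim BE\sqrt X+(Z+E\sqrt X)\langle w^2\rangle^{1/2}$, where $BE\le2Z^2$. In both cases

$$\langle w^2\rangle\lesssim Z^2X' .\tag{14}$$

*Step 3.* In Eq. (10) choose

$$\tilde\theta=\eta d,\qquad\tilde f=\eta f,\qquad\tilde p=\eta p,\qquad\tilde w=\eta w+\tfrac12\eta_yd .\tag{15}$$

The last term makes $\tilde Q=\eta Q$. Thus $\tilde Y=\eta Y+Y'$, where the $\theta_x$ entry of $Y'$ is $\eta_xd=O(E)$ and every other entry is $O((Z+|w|+|Y|)/r)$. By Eqs. (12) and (14), the mean squares of $Y'$ and $\tilde U$ are $\lesssim E^2X'$ and $\lesssim Z^2X'$.

The left side of Eq. (10) contains $\eta(2P(Y)+8w^4)\gtrsim\eta W$. Put $\iota=\sigma+m+\delta/Z^2$. In units of $E^2$, the averages of the other terms are bounded as follows, up to constants.

- $P(Y,Y')$ contributes $\sqrt{XX'}$.
- $w^3\eta_yd$ contributes $X^{3/4}$, because $Z^2\le E$.
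- $\mathcal T$ contributes $(1-b)\sqrt{(1+X)X'}$, by Eqs. (12) and (13).
- $\mathcal R$ contributes $\iota(1+X)$. Here we use $|\tilde w|\lesssim\sigma+m$, $B/r\le m$ and $\langle|h|\rangle\le\delta/L^2$.

For the time derivative, put $D=\Theta-\theta_0$. Then

$$2\eta d\,\Theta_t=\eta(D^2)_t+O(|Y||\Psi_t|).$$

The last term contributes $\iota(1+X)$. The first integrates to at least $-\iint\eta_tD^2$, which contributes $1+X/L^2$.

Taking the supremum over cylinders gives $X\lesssim1+X^{3/4}+\iota X$. We fix $\sigma$ and $r_0$ so that the last term can be absorbed. Then $X\lesssim1$, and Eqs. (13) and (14) give the first three claims.

*Step 4.* The function $F=e^{-i\theta_0}\Psi-(0,1)$ obeys

$$(i-\beta)F_t+\tfrac12\Delta F=O(|F|+|\nabla F|+|h|).$$

We use the standard local estimate for parabolic systems [16]. It bounds $|F|+|\nabla F|$ at the top center of a unit cylinder by $\|F\|_{L^2}+\sup|h|$. The $C^1$ norm of the initial value is added if the cylinder meets $t=0$. By (H2) and the first two claims at $r=r_0$, all these quantities are $\lesssim\omega(r_0)$. ∎

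Since $\omega(r_0)\lesssim\delta^{1/32}$, condition (H1) cannot be the first to fail. From now on we may replace $\sigma$ in all error terms by $C\delta^{1/32}$. It remains to show that (H2) does not fail.

### D. Magnifying the first failure

Suppose that, along a sequence $\delta\to0$ of solutions in arbitrary boxes, (H2) first becomes an equality at a time $t_*\le\delta^{-N}$. Let this happen on a cylinder of scale $r$.

Condition (H2) at $r_0$ gives $|\theta(t)-\theta(0)|\lesssim\delta^{-N}$. The initial variation on the cylinder is $o(B)$, and $B\ge\delta^{1/3}r$. Hence $r\le\delta^{-N-1/2}$, so (H2) remains available at every fixed multiple $Rr\ge r_0$.

Move the top center of the cylinder to the origin. We pass to subsequences as needed.

**Bounded $r$.** Here $B\to0$, and $\mathcal D\lesssim B$ by Lemma 4. The functions $F/B$ are locally bounded together with their gradients, and Eq. (2) makes them equicontinuous in time. The nonlinear terms, the source and the parameter changes are all $o(B)$.

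The limit therefore solves Eq. (5) at the critical point for all $t\le0$. Its components $f,p,w$ are bounded. Its phase grows sublinearly in space and polynomially in time, and is not constant. This contradicts Lemma 5(c) of Appendix 1.

**Unbounded $r$.** Now $m\to0$ and $\iota\to0$. Measure $x,y,t$ in units of $L,r,L^2$, and put

$$\hat\theta=d/B,\qquad\hat u=2w/Z,\qquad\hat Y=Y/E .$$

We keep the letter $b$ for its limit in $[0,1]$.

For $R\le1$ we have $\omega(Rr)\le R^{1/4}\omega(r)$ and $L(Rr)\ge R^2L(r)$. Thus (H2) gives locally uniform convergence $\hat\theta\to v$, and $v$ is not constant.

For $R\ge1$, condition (H2) gives

$$|v|\lesssim R^\alpha\quad\text{on}\quad\mathcal C_R=\{|x|\le R^{2-\alpha},\ |y|\le R,\ -R^{4-2\alpha}\le t\le0\},\tag{16}$$

with $\alpha=1-\epsilon$. If $b<1$, then $r\lesssim\delta^{-1/8}$ and the second term of $\omega$ is negligible, so we may take $\alpha=1/4$.

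By Lemma 4, $\hat Y$ and $\hat u$ are locally bounded in $L^2$. If $b>0$, then $\hat u$ is also locally bounded in $L^4$. Moreover $\hat\theta_y-\hat u=Q/Z\to0$ in $L^2$.

In the weak limit $\bar Y$ of $\hat Y$, the entries $\nabla f$, $\nabla p$ and $w_x$ vanish. Each is $O(1/r)$ times a derivative of a sequence bounded in $L^2$. Consequently $J$ drops out of the limit. The $\theta_x$ entry is $v_x$, and the $w_y$ entry is $\frac12(1-b)v_{yy}$. Call the $p$ entry $\bar p$.

Take smooth test functions $\varphi,\varphi'$ compactly supported in $t<0$, and use

$$\tilde\theta=B\varphi,\qquad\tilde w=\tfrac12Z\varphi_y,\qquad\tilde p=E\varphi',\qquad\tilde f=0$$

in Eq. (10). Then $\tilde Q=0$, and $\mathcal R$ is $o(E^2)$ on average. So is $\mathcal T$: after integration by parts in time, the leading term of Eq. (11) is $O(Z^2/L^2)=O(E^2/r^2)$, and the rest is $O(\sigma E^2)$. Also $(\Theta-\theta)/B\to0$ in $L^2$.

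The coefficient of $\varphi'$ gives $v_x+2\bar p+2G_s^c\bar p=0$, so $v_x+2\bar p=av_x$. The coefficient of $\varphi$ then gives

$$2\beta v_t=av_{xx}-\tfrac14(1-b)^2v_{yyyy}+\tfrac12b^2\,\partial_y\overline{u^3},\tag{17}$$

where $\overline{u^3}$ is the weak limit of $\hat u^3$. If $b=0$ the last term is absent, because $b^{1/2}\hat u$ is bounded in $L^4$ along the sequence. For $b>0$ we claim that $\overline{u^3}=v_y^3$.

If $0<b<1$, then $\hat u_y$ is locally bounded in $L^2$, and

$$\iint\eta(\hat u-v_y)^2=-\iint(\hat\theta-v)\,[\eta(\hat u-v_y)]_y+o(1)\to0 .$$

Together with the $L^4$ bound, this proves the claim.

If $b=1$, use the variation (15) with any smooth $\eta\ge0$ compactly supported in $t<0$. The bound on $\mathcal T$ in Step 3 carries the factor $1-b$, so this term vanishes. For the same reason $Y'/E$ converges strongly, and its only nonzero limiting entry is $\eta_xv$. Weak lower semicontinuity and $2P(\bar Y)\ge av_x^2$ give

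$$\limsup\tfrac12\iint\eta\hat u^4\le\iint\left[\beta\eta_tv^2-av_x(\eta v)_x-\tfrac12\overline{u^3}\eta_yv\right]=\tfrac12\iint\eta\,\overline{u^3}\,v_y .$$

The equality is Eq. (17) tested with $\eta v$. It follows that $\iint\eta(\hat u^3-v_y^3)(\hat u-v_y)\to0$. Hence $\hat u\to v_y$ locally in $L^4$, and the claim holds again.

Thus $v$ is a nonconstant solution of Eq. (17) with $\overline{u^3}=v_y^3$, and it obeys Eq. (16). This contradicts Lemma 5(a) if $b=1$, Lemma 5(b) if $0<b<1$, and Lemma 5(c) if $b=0$.

Therefore (H1) and (H2) hold up to time $T$, and Lemma 4 proves Theorem 2. ∎

## VII. Conclusion

The zero-momentum to plane-wave transition of a Rashba condensate is continuous, with $\nu_x=1$ and $\nu_y=1/2$, and its critical dynamics does not produce vortices. With damping and weak noise, a system of any size stays vortex-free far beyond the Kibble-Zurek time. The asymptotic delay exponent is 1, so vortex counts cannot be used to extract $\nu$ and $z$.

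These results have limits. The threshold $\delta_N$ is not explicit and depends on $\beta$. We therefore do not dispute the data of Ref. [6] at $\tau_q\le160$, only their reading as critical scaling. We have assumed periodic boundaries and noise that decreases as a power of $\tau_q$, which excludes walls and a bath at fixed temperature. For $\beta=0$ we have proved only the area bound (7). The number of vortices left by a deep quench remains open.

## Appendix

### 1. Liouville theorems

After a constant rescaling, Eq. (17) with $b>0$ becomes

$$v_t=v_{xx}-\lambda v_{yyyy}+(v_y^3)_y,\qquad\lambda\ge0 .\tag{18}$$

We consider continuous weak solutions on $\mathbb R^2\times(-\infty,0]$ for which $v_x^2+\lambda v_{yy}^2+v_y^4$ is locally integrable.

**Lemma 5.**

(a) If $\lambda=0$ and Eq. (16) holds with $0<\alpha<1$, then $v$ is constant.

(b) If $\lambda>0$ and Eq. (16) holds with $0<\alpha<1/3$, then $v$ is constant.

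(c) Consider a solution on $t\le0$ of Eq. (17) with $b=0$, or of Eq. (5) at the critical point with $\beta>0$ and $f,p,w$ bounded. If it grows sublinearly in space and polynomially in time, it is constant.

*Proof.* Put $u=v_y$, $M=R^{\alpha-1}$ and $L=R^{2-\alpha}$. Then $1/R\le M$ and $1/L=M/R$. Let $[\cdot]$ be the average over $\mathcal C_R$, and let $\eta$ be a cutoff from $\mathcal C_{2R}$ to $\mathcal C_R$. Each bound below holds for all $R\ge1$, so doubling $R$ changes only constants.

Testing Eq. (18) with $\eta^4v$ and using Young's inequality gives

$$[v_x^2+\lambda v_{yy}^2+u^4]\lesssim M^4 .\tag{19}$$

Let $j\ge2$ be even, with $j=2$ if $\lambda>0$, and suppose $[u^{j+2}]\lesssim M^{j+2}$. Differentiate Eq. (18) in $y$ and test with $\eta^4u^{j-1}$:

$$[u^ju_y^2+\lambda u_{yy}^2]\lesssim\frac{[u^j]}{L^2}+\frac{[u^{j+2}]}{R^2}+\lambda\left(\frac{[u_y^2]}{R^2}+\frac{[u^2]}{R^4}\right)\lesssim\frac{M^{j+2}}{R^2}.\tag{20}$$

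For weak solutions this is done with difference quotients of $v$, which are bounded, followed by Fatou's lemma.

Next use $\int\eta^2u^{j+4}dy=-\int v\,(\eta^2u^{j+3})_y\,dy$ and the Cauchy-Schwarz inequality:

$$[u^{j+4}]\lesssim R^{2\alpha}\left([u^ju_y^2]+R^{-2}[u^{j+2}]\right)\lesssim M^{j+4}.\tag{21}$$

(a) By induction, $[u^j]\lesssim M^j$ for every even $j$. The volume of $\mathcal C_R$ is $O(R^7)$, so for large $j$ we have $\iint_{\mathcal C_R}u^j\to0$ as $R\to\infty$. Hence $u=0$, and $v$ solves the heat equation in $x$. The interior gradient estimate gives $|v_x|\lesssim R^\alpha/L\to0$.

(b) Equations (20) and (21) with $j=2$ give $[u^6+u_{yy}^2]\lesssim M^6$. Test Eq. (18) with $\eta^4v_t$. The terms containing spatial derivatives of $\eta$ are bounded by

$$C\eta^2|v_t|\left(\frac{|v_x|}L+\frac{|u|^3+|u_{yy}|}R+\frac{|v_{yy}|}{R^2}\right).$$

By Young's inequality they cost an average $O(M^4/L^2)$. The term containing $\eta_t$ costs the same, by Eq. (19). For almost every $t$, therefore,

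$$\int\eta^4\left(v_x^2+\lambda v_{yy}^2+u^4\right)dx\,dy\lesssim L^3R\,\frac{M^4}{L^2}=R^{3\alpha-1}\to0 .$$

For weak solutions, replace $v_t$ in the test function by the time derivative of $\int_0^\infty e^{-t'}v(t-\ell t')\,dt'$ and let $\ell\to0$. Convexity of the energy preserves the inequality [17]. Thus $\nabla v=0$, and then $v_t=0$.

(c) Every Fourier mode with $\mathbf k\ne0$ decays exponentially. For Eq. (17) this is explicit. For Eq. (5), the energy of the mode is $P(Y)$, which is positive definite when $\mathbf k\ne0$. It decreases at a rate proportional to the squared time derivative, so every eigenvalue has negative real part.

Take a test function whose Fourier transform is smooth and compactly supported away from zero. Its adjoint evolution decays exponentially in every Schwartz seminorm. Pairing it with the solution and sending the initial time to $-\infty$ shows that the solution's Fourier transform is supported at zero.

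The solution is thus a polynomial in space, and by sublinear growth it is independent of position. For Eq. (17) this gives $v_t=0$. For Eq. (5) at $\mathbf k=0$, the variables $f,p,w$ decay exponentially forward in time. Being bounded in the past, they vanish, and then $\theta_t=0$. ∎

### 2. Approach to the critical window

We prove Corollary 3. Put $\delta=\tau_q^{-\kappa}$. Before the window, $\Omega-1\ge\delta/2$, so all terms of $e$ are nonnegative and $|\mathcal F|\lesssim\sqrt e\,|\Psi_t|$.

Multiply Eq. (4) by $\eta=\exp(-|\mathbf r-\mathbf r_1|/\sqrt{\tau_q})$, with $\mathbf r_1$ arbitrary. This gives

$$\frac d{dt}\int\eta e+\beta\int\eta|\Psi_t|^2\lesssim\frac1{\tau_q}\int\eta e+\tau_q\sup_{\mathbf r}|h|^2 .$$

By Gronwall's inequality and the noise bounds,

$$\int\eta e+\iint\eta|\Psi_t|^2\lesssim1/\tau_q .$$

On every disc of fixed radius, the squared $L^2$ norms of $q$, $\chi$, $\nabla\chi$ and $n-1$ are therefore $\lesssim1/(\delta\tau_q)$.

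As long as $\mathcal D$ is small, we may use the identity

$$|k_-\psi|^2=|\nabla\psi|^2+\nabla(\rho^2-1)\times\nabla\theta .$$

Integrating it against a squared cutoff, and moving the derivative off $\rho^2-1$, gives the same bound for $\nabla\psi$. By the space-time Poincaré inequality, $F$ has $L^2$ norm $\lesssim(\delta\tau_q)^{-1/2}$ on each unit cylinder, for a suitable $\theta_0$.

The local estimate of Step 4 now gives $\mathcal D\lesssim(\delta\tau_q)^{-1/2}$. This is $o(\delta)$ because $\kappa<1/3$. By continuity, the bound holds until the window opens.

Inside the window the parameters are within $\delta$ of their critical values, with $G^c=\mu+1$. The window lasts at most $\tau_q=\delta^{-1/\kappa}$. Theorem 2 with $N=1/\kappa$ excludes vortices until it closes, which is Eq. (8). ∎
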